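\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm_nonumber}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cX}{\mathscr{X}}
\def\defn#1{\textbf{#1}}
\def\fl#1{\lfloor #1\rfloor}
\def\ceil#1{\lceil #1\rceil}
\def\flsq#1{\langle #1\rangle}

\title{Twist and round-off fluctuations in a family of linked strip maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the lattice map obtained by applying round-off to a planar rotation through an angle close to $\pi/2$. Its orbits follow those of an integrable flow, whose return map is a linear twist map on each of infinitely many polygonal annuli. Reeve-Black and Vivaldi showed that the twist tends to $4$ or to $0$ along certain sequences of annuli.

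We prove that the twist never vanishes, and we give an asymptotic formula for it which is uniform over all annuli. We then pass from the flow to the lattice map. At radius $n$, its return map differs from a translate of the twist map by $O(\sqrt{\log n/n})$ in density, and this bound is optimal. For most parameter values the difference has order $n^{-1/2}$, and its limit law is an explicit mixture of Gaussians.
\end{abstract}

\maketitle

\section{Introduction}

We study the cumulative effect of many small scattering events on a lattice. When a piecewise-constant vector field is followed in discrete steps, an orbit overshoots each line of discontinuity, and it is displaced by an amount which depends on the overshoot. A concatenation of such events is a \defn{linked strip map}.

In the model considered here, the number of events per revolution grows without bound. Their worst-case total is comparable to the size of the phase space, and each displacement alters all later overshoots. So it is not clear that the underlying flow has any bearing on the return map at infinity. We show that it does, and we determine the size and the distribution of the error.

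\subsection{The model}

Our map is the discretised rotation
\begin{equation}\label{eq:F}
F:\Z^2\to\Z^2\hskip 40pt F(x,y)=(\fl{\lambda x}-y,\,x).
\end{equation}
Its orbits are conjectured to be periodic whenever $|\lambda|<2$. This is known for eleven parameter values (see \cite{RB14}), and infinitely many periodic orbits exist for every parameter \cite{AP13}. For certain fixed rational $\lambda$, the propagation of round-off errors obeys a central limit theorem \cite{VV03}.

The limit $\lambda\to0^+$ was introduced in \cite{RBV13}. After scaling by $\lambda$, the iterates of $F^4$ follow the clockwise flow of the Hamiltonian
$$
\cH(x,y)=P(x)+P(y)\hskip 40pt P(x)=\fl{x}^2+(2\fl{x}+1)\{x\},
$$
whose orbits are convex polygons. Let $\cE$ be the set of sums of two squares. For $e\in\cE$, let $\cI^e$ be the open interval between $e$ and the next element of $\cE$. The annulus $\cH^{-1}(\cI^e)$ is a \defn{polygon class}. Throughout we write
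$$
\flsq{x}=\fl{\sqrt x},\qquad n=\flsq{e},\qquad b=\{\sqrt e\},\qquad m=\flsq{e/2},\qquad q=2m+1,\qquad L=1/\lambda .
$$
The period $\cT(\alpha)$ of the orbit $\cH=\alpha$ is affine on $\cI^e$. The \defn{twist} of the class is
$$
\kappa=\kappa(e)=-\tfrac12\,q^2\,\cT'(\alpha)\hskip 40pt \alpha\in\cI^e .
$$
On the strip $x>0$, $-q\leqslant x-y<q$ of the unscaled plane we use the coordinates
\begin{equation}\label{eq:Coordinates}
\theta=\frac{x-y}{2q}\hskip 40pt \rho=\frac{x+y-2x_0}{2q}.
\end{equation}
Here $x_0$ is a real number such that $\alpha_0=\cH(\lambda x_0,\lambda x_0)$ lies in $\cI^e$ and $L\cT(\alpha_0)\equiv1\pmod 4$.

The main theorem of Reeve-Black and Vivaldi \cite{RBV15} (see also \cite{RB14}) has two parts. First, in these coordinates the unperturbed return map is
$$
T^e(\theta,\rho)=(\theta+\kappa\rho,\rho)\hskip 40pt \theta\in\R/\Z .
$$
Their construction of $x_0$ assumes that $\kappa(e)\neq0$. Second, fix $\beta\in[0,1)$ and let $e$ be the largest element of $\cE$ not exceeding $(n+\beta)^2$. Then, as $n\to\infty$, the twist tends to $4$ if $\beta=0$ and to $0$ otherwise, non-uniformly in $\beta$. The lattice map in this limit was explored in \cite{RBV15} numerically.

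\subsection{Outline of the paper \& main results}

In section \ref{sec:Flow} we compute the times at which the flow reaches the vertices of a polygon, and we show that $x_0$ exists for every class once $\lambda$ is small. In section \ref{sec:Asymptotics} we replace the two limits above by a single formula, which involves the Hurwitz zeta function.

\begin{thm_nonumber}[Theorems \ref{thm:NonZero} \& \ref{thm:Twist}]
The twist is non-zero for all $e\in\cE$. As $e\to\infty$,
$$
\kappa(e)=\frac{4}{2\flsq{e-n^2}+1}+\sqrt{\frac2n}\;\zeta\bigl(\tfrac12,1+b\bigr)+O\Bigl(\frac{(\log n)^{2/3}}{n}\Bigr).
$$
The error term cannot be replaced by $o(\log\log n/n)$.
\end{thm_nonumber}

In particular, the twist has infinitely many limit points, namely $4,\frac43,\frac45,\frac47,\dots$ and $0$.

\medskip

In section \ref{sec:Perturbed} we restore the round-off. Let $X^e$ be the set of integer points of the strip with $\cH(\lambda x,\lambda y)\in\cI^e$. Let $\Phi:(\theta,\rho)\mapsto(\theta',\rho')$ be the first return of $F$ to the strip. We define the \defn{fluctuations}
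\begin{equation}\label{eq:Fluctuations}
\Delta_\rho=\rho'-\rho\hskip 30pt
\Delta_\theta\equiv\theta'-\theta-\kappa\Bigl(\frac{\rho+\rho'}{2}-\frac18\Bigr)\pmod 1,
\end{equation}
with $\Delta_\theta\in[-\frac12,\frac12)$.

\begin{thm_nonumber}[Theorems \ref{thm:Averaging} \& \ref{thm:LimitLaw}]
Let $e\to\infty$, with $\lambda$ sufficiently small in terms of $e$, and choose a point of $X^e$ at random. Both fluctuations are $O(\sqrt{\log n/n})$ in probability, and for some $\lambda$ this order is attained. For most $\lambda$, the quantity $w=\{2(\theta+\theta')\}$ is asymptotically uniform. Given $w$, the fluctuations $\Delta_\rho$ and $\Delta_\theta$ are then asymptotically independent centred Gaussians, with variances
$$
\frac{w(1-w)}{6n}\hskip 20pt\text{and}\hskip 20pt
\frac{2+(2-\sqrt2)\kappa+\kappa^2}{24n}\Bigl(\frac13-w(1-w)\Bigr).
$$
\end{thm_nonumber}

Thus the lattice map is asymptotic to the twist map with its origin moved to $\rho=1/8$. Along the perfect squares, this shift adds a half-turn to $T^e$.

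The proofs use the periodicity of $\Phi$ under lattice translations, discovered in \cite[Theorem A]{RBV13}. The new ingredient is that each prime between $\sqrt2\,n$ and $2n$ provides a translation which randomises one part of an orbit and leaves the earlier part unchanged.

We do not close the gap between $\log\log n$ and $(\log n)^{2/3}$; a similar gap occurs in the mean value of the sum-of-divisors function, where the upper bound is due to Walfisz \cite{Wal63}. Our results concern a single return, and they prove neither the periodicity conjecture nor the period distribution observed in \cite{RBV15}.

We write $g(x)=\frac12-\{x\}$ and $\chi(x)=\exp(2\pi ix)$. Implied constants are absolute unless otherwise indicated, and in all estimates $n$ is assumed to be large.

\section{The integrable flow}\label{sec:Flow}

In the box $\fl{x}=k$, $\fl{y}=j$ the vector field is $(2j+1,-(2k+1))$; we call $k$ the \defn{column} and $j$ the \defn{row}. For $m<k\leqslant n$ let
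$$
y_k=\sqrt{e-k^2}\hskip 40pt j_k=\fl{y_k}.
$$
Since $e<2(m+1)^2$, we have $y_k<m+1\leqslant k$. Hence $y_k-y_{k+1}=(2k+1)/(y_k+y_{k+1})>1$ for $m<k<n$, and
\begin{equation}\label{eq:jk}
m\geqslant j_{m+1}>\cdots>j_n\geqslant0,\qquad
2j_k+1>y_k\geqslant\sqrt{n(n-k)},\qquad
j_k-j_{k+1}\asymp\sqrt{\frac{n}{n-k}} .
\end{equation}

\subsection{The vertices}

Take $\alpha\in\cI^e$, and follow the polygon $\cH=\alpha$ from the half-line $x=y>0$ to the half-line $x=-y>0$. This arc has $2n+1$ vertices, which we number in the order of the flow. A vertex is \defn{horizontal} if $y\in\Z$, \defn{vertical} if $x\in\Z$, and \defn{upper} if $y\geqslant0$. The upper vertical vertex on $x=k$ lies in row $j_k$, and we assign it to column $k$.

The \defn{weight} $a_v$ of a vertex $v$ is the speed at which its line is crossed. It equals $2k+1$ for a horizontal vertex in column $k$, and $|2j+1|$ for a vertical vertex in row $j$. Let $\tau_v(\alpha)$ be the time at which $v$ is reached, and let $\bar v$ be the reflection of $v$ in the $x$-axis. Then $a_{\bar v}=a_v$ and $\tau_v+\tau_{\bar v}=\cT/4$. Finally, let
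\begin{equation}\label{eq:sigma}
\sigma_k=\frac1{2q^2}-\sum_{i=m+1}^{k}\Bigl(\frac1{2i-1}-\frac1{2i+1}\Bigr)\frac1{2j_i+1}
\hskip 30pt m\leqslant k\leqslant n .
\end{equation}

\begin{proposition}\label{prop:Slopes}
Each $\tau_v$ is affine on $\cI^e$, with rational coefficients. For an upper vertex in column $k$, its slope is
$$
s_v=\sigma_k\quad\text{(horizontal)},\hskip 30pt
s_v=\sigma_k-\frac1{(2k+1)(2j_k+1)}\quad\text{(vertical)}.
$$
Moreover $s_{\bar v}=2\sigma_n-s_v$, $\;\kappa=-4q^2\sigma_n$, and
\begin{equation}\label{eq:Bounds}
\sum_v\frac1{a_v}\ll1,\qquad \sigma_k\ll\frac1{n^2},\qquad s_v\ll\frac1{na_v},\qquad
\#\{(u,v):s_u=s_v\}\ll n\log n .
\end{equation}
\end{proposition}

\begin{proof}
We proceed as in the computation of $\cT$ in \cite{RBV15}. The arc starts at height $P^{-1}(\alpha/2)$ and enters column $i$ at height $P^{-1}(\alpha-i^2)$. These heights are affine in $\alpha$, with rational coefficients and with slopes $1/(2q)$ and $1/(2j_i+1)$. The vertical speed in column $i$ is $2i+1$. So height $y\geqslant0$ in column $k$ is reached at time
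$$
\frac{P^{-1}(\alpha/2)}{q}-\sum_{i=m+1}^k\Bigl(\frac1{2i-1}-\frac1{2i+1}\Bigr)P^{-1}(\alpha-i^2)-\frac{y}{2k+1}.
$$
This gives the slopes, and $y=0$ gives $\cT'=8\sigma_n$. The first three bounds follow from \eqref{eq:jk}.

The sequence $\sigma_k$ is strictly decreasing. So are the slopes of the upper vertical vertices, whose successive differences are $\frac1{2k+1}\bigl(\frac1{2j_k+1}-\frac1{2j_{k+1}+1}\bigr)$. Thus two vertices of the same type and on the same side of the axis have equal slopes only if they are horizontal and share a column. Column $k$ contains $O(\sqrt{n/(n-k+1)})$ vertices, and the last bound follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Nonlinearity}

We call $k$ a \defn{prime column} if $m<k\leqslant n$ and $p=2k+1$ is prime. A rational number is $p$-integral if its denominator is prime to $p$.

\begin{proposition}\label{prop:Primes}
Let $k$ be a prime column. There is an integer $r$, not divisible by $p$, such that the following numbers are $p$-integral: $s_v$, for upper vertices in columns before $k$; $\;s_v-r/p$, for upper vertices in columns after $k$; and $\sigma_n-r/p$.
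\end{proposition}

\begin{proof}
The numbers $q$ and $2j_i+1$ are smaller than $p$. Since $2n+1<3p$, the only odd multiple of $p$ up to $2n+1$ is $p$ itself. So the only terms of \eqref{eq:sigma} which are not $p$-integral are
$$
\frac1{p(2j_k+1)}\hskip 20pt\text{and}\hskip 20pt-\frac1{p(2j_{k+1}+1)},
$$
the second being absent if $k=n$. They do not cancel modulo $p$-integral numbers, because $0<j_k-j_{k+1}<p$. For a vertical vertex in column $i\neq k$, the difference $s_v-\sigma_i$ is $p$-integral.
\end{proof}

The next argument follows the classical proof that harmonic sums are not integers.

\begin{theorem}\label{thm:NonZero}
For all $e\in\cE$ we have $\kappa(e)\neq0$.
\end{theorem}

\begin{proof}
If there is a prime column, then $\sigma_n$ is not $p$-integral, and so it is non-zero. For every $x\geqslant25$ there is a prime in $(x,6x/5)$ \cite{Nag52}. Since $n>\sqrt2\,m-1$, this supplies a prime column when $m\geqslant12$.

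For $m=0,\dots,11$, the least prime exceeding $2m+1$ is, respectively,
$$
3,\ 5,\ 7,\ 11,\ 11,\ 13,\ 17,\ 17,\ 19,\ 23,\ 23,\ 29 .
$$
It is at most $2n+1$ unless $e\in\{0,2,8,18,20\}$. For $e=0,2,8$ we have $n=m$ and $\kappa=-2$. For $e=18,20$ we have $\kappa=-2+56/(9(2j_4+1))\neq0$.
\end{proof}

\section{The integrable asymptotics}\label{sec:Asymptotics}

We shall use Vinogradov's estimate \cite[Theorem 8.25]{IK04} in the following form; for $M\leqslant N^4$ it also follows from van der Corput's derivative tests. Suppose that $M\geqslant N\geqslant2$, and that the real function $f$ satisfies
$$
C^{-r^3}M\leqslant\frac{x^r}{r!}\,|f^{(r)}(x)|\leqslant C^{r^3}M
\hskip 30pt r\geqslant1,\quad N\leqslant x\leqslant2N .
$$
Then, for $N'\leqslant2N$ and with constants depending only on $C$,
\begin{equation}\label{eq:Vinogradov}
\sum_{N<x\leqslant N'}\chi(f(x))\ll N\exp\Bigl(-c\,\frac{\log^3N}{\log^2M}\Bigr).
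\end{equation}

\begin{theorem}\label{thm:Twist}
Define $\mathcal R(e)$ by
$$
\kappa(e)=\frac{4}{2j_n+1}+\sqrt{\frac2n}\;\zeta\bigl(\tfrac12,1+b\bigr)+\frac{\mathcal R(e)}{n}.
$$
Then $\mathcal R(e)\ll(\log n)^{2/3}$. For some $c>0$, each of the inequalities $\pm\mathcal R(n^2)>c\log\log n$ holds for infinitely many $n$.
\end{theorem}

\begin{proof}
Let $R=\sqrt e$, so that $q^2=2R^2+O(n)$. By proposition \ref{prop:Slopes},
$$
\kappa=-2+8q^2\sum_{k=m+1}^n\frac1{(4k^2-1)(2j_k+1)}.
$$
The term $k=n$ contributes $4/(2j_n+1)+O(1/n)$. For $k<n$ we use $2j_k+1=2y_k+2g(y_k)$. Since $\sum_{k<n}y_k^{-1}\ll1$ and $\sum_{k<n}y_k^{-3}\ll n^{-3/2}$, we find
\begin{equation}\label{eq:TwoSums}
\kappa=\frac4{2j_n+1}-2+\sum_{k=m+1}^{n-1}\frac{2R^2}{k^2y_k}
-\sum_{k=m+1}^{n-1}\frac{2R^2g(y_k)}{k^2y_k^2}+O\Bigl(\frac1n\Bigr).
\end{equation}

Put $k=n-i$ and $u=R-k=i+b$. The first summand is $\sqrt{2/(Ru)}+f_0(u)$, where
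$$
f_0(u)=\sqrt{\frac2{Ru}}\,\Bigl[\Bigl(1-\frac uR\Bigr)^{-2}\Bigl(1-\frac u{2R}\Bigr)^{-1/2}-1\Bigr].
$$
In our range $f_0$ is increasing and $O(1/n)$, so its sum and its integral differ by $O(1/n)$. Furthermore, uniformly in $b$,
$$
\sum_{i=1}^J(i+b)^{-1/2}=\int_0^{J+b}u^{-1/2}\,du+\zeta\bigl(\tfrac12,1+b\bigr)+O(J^{-1/2}).
$$
Hence the first sum in \eqref{eq:TwoSums} equals
$$
\int_{R/\sqrt2}^R\frac{2R^2\,dx}{x^2\sqrt{R^2-x^2}}+\sqrt{\frac2n}\;\zeta\bigl(\tfrac12,1+b\bigr)+O\Bigl(\frac1n\Bigr),
$$
and the integral is $2$. In the second sum, $2R^2/(k^2y_k^2)=1/(ni)+O(1/(ni^2)+1/n^2)$. Therefore, for any fixed small $c_0>0$,
\begin{equation}\label{eq:Remainder}
\mathcal R(e)=-\sum_{1\leqslant i\leqslant c_0n}\frac{g(f(i))}{i}+O(1)
\hskip 30pt f(x)=\sqrt{(x+b)(2R-x-b)} .
\end{equation}

\medskip\noindent\textit{The upper bound.}
With $u=x+b$ and $\eta=u/(2R-u)$ we have $f(x+uz)=f(x)\sqrt{1+z}\sqrt{1-\eta z}$. The coefficient of $z^r$ in $\sqrt{1+z}\sqrt{1-\eta z}$ is $\binom{1/2}{r}(1+O(\eta))$ uniformly in $r$, because $\binom{1/2}{i}\binom{1/2}{r-i}\ll\bigl|\binom{1/2}{r}\bigr|$. So, if $c_0$ is small and $2\leqslant N\leqslant c_0n$, then \eqref{eq:Vinogradov} applies to $hf$, with $M=h\sqrt{nN}$ and an absolute $C$.

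Let $\Lambda=\log^3N/\log^2n$, and use the Erd\H os--Tur\'an and Koksma inequalities with frequencies $h\leqslant\exp(c'\Lambda)$, where $c'$ is small. This gives
$$
\sum_{N<i\leqslant N'}g(f(i))\ll N\exp(-c''\Lambda).
$$
Partial summation over dyadic ranges now yields
$$
\mathcal R\ll1+\sum_{l\geqslant1}\exp\bigl(-c''(l\log2)^3/\log^2n\bigr)\ll(\log n)^{2/3}.
$$

\medskip\noindent\textit{The lower bounds.}
Let $e=n^2$, so that $f(i)=\sqrt{2ni-i^2}$, and let $J$ be a large integer. By Dirichlet's theorem on simultaneous approximation, there is $t_0\in[J^5,J^{J+5}]$ such that $t_0\sqrt i$ is within $1/J$ of an integer for all $i\leqslant J$. Choose a sign, and consider the integers $n$ with
$$
\frac1{8\sqrt J}\leqslant\pm(\sqrt{2n}-t_0)\leqslant\frac1{4\sqrt J}.
$$
They form an interval of length $\asymp\sqrt{n/J}$. For $i\leqslant J$ we have $f(i)=\sqrt{2ni}+O(J^{-3})$. Hence $\pm f(i)$ lies in $(0,\frac13)$ modulo $1$, and $\pm g(f(i))\geqslant\frac16$.

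For $J<i\leqslant c_0n$, the derivative of $f(i)$ with respect to $n$ is monotone and $\asymp\sqrt{i/n}$. So the integral of $g(f(i))$ over our interval is $O(\sqrt{n/i})$, and its total variation is $O(1+\sqrt{i/J})$. Its mean over the integers of the interval is therefore $O(\sqrt{J/i}+\sqrt{i/n})$, and these terms contribute $O(1)$ to the mean of \eqref{eq:Remainder}. Thus $\mp\mathcal R(n^2)\geqslant\frac16\log J-O(1)$ for some $n$ in the interval. Since $\log\log n\leqslant2\log J$, the result follows.
\end{proof}

\begin{corollary}
The limit points of $\kappa(e)$ are $0$ and the numbers $4/(2j+1)$, $j\geqslant0$. If $b$ is bounded away from zero, then
$$
\sqrt{n/2}\;\kappa(e)=\zeta(\tfrac12,b)+o(1).
$$
\end{corollary}

\begin{proof}
The first statement holds because $j_n=j$ for $e=n^2+j^2$ and $n$ large. For the second, use $2j_n+1=2\sqrt{2nb}+O(1)$ and $\zeta(\frac12,b)=b^{-1/2}+\zeta(\frac12,1+b)$.
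\end{proof}

The function $\zeta(\frac12,b)$ is strictly decreasing, and it vanishes at $b\approx0.3027$. This locates the region of very small twist found in \cite{RBV15} near $b=0.3$.

\section{The perturbed dynamics}\label{sec:Perturbed}

We now work in the unscaled plane, with the flow of the energy $L\cH(\lambda x,\lambda y)$. Its vector field is $(2j+1,-(2k+1))$, where $k=\fl{\lambda x}$ and $j=\fl{\lambda y}$. The class $e$ is fixed, and $\lambda$ is small in terms of $e$.

\subsection{The perturbation mechanism}

From \eqref{eq:F} we have $F^4(x,y)=(x'',y'')$, where
\begin{equation}\label{eq:Shears}
y'=y-\fl{\lambda x},\quad x'=x+\ceil{\lambda y'},\quad
y''=y'-\ceil{\lambda x'},\quad x''=x'+\fl{\lambda y''}.
\end{equation}
Away from the lines $x\in L\Z$ and $y\in L\Z$, this is the time-one map of the flow. To remove a systematic drift, we follow the shifted point
$$
\tilde z=(x,\tilde y)\hskip 40pt \tilde y=y-\tfrac12\fl{\lambda x}.
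$$
For $z\in X^e$, away from the ends of the class, its angle and scaled energy are
$$
\tilde\theta=\theta+\frac m{4q}\hskip 40pt
\tilde\alpha=\lambda q\Bigl(x+y-\frac m2\Bigr)-2m(m+1).
$$
The flow starting from $\tilde z$ would reach the vertex $v$ at time $t_v=L\tau_v(\tilde\alpha)-\tilde\theta$. We define the \defn{phase} of $v$ as $\phi_v=2t_v$ if $v$ is vertical, and $\phi_v=2t_v+\frac12$ if $v$ is horizontal. Then
\begin{equation}\label{eq:Mirror}
\phi_v+\phi_{\bar v}\equiv\phi_*\pmod1\hskip 40pt \phi_*=\tfrac12L\cT(\tilde\alpha)-4\tilde\theta .
\end{equation}
We also define the vectors
$$
\xi_v=\bigl(a_v/n,\;na_v(s_v-\sigma_n)\bigr),
$$
which are bounded, by \eqref{eq:Bounds}.

\begin{proposition}\label{prop:Recursion}
For all but $O_e(1)$ points of $X^e$ we have
\begin{equation}\label{eq:Return}
\Delta_\rho=\frac{n^2}{2q^2}Z^{(1)},\qquad
\Delta_\theta\equiv Z^{(2)}+\frac{\kappa-2}{8q},\qquad
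2(\theta+\theta')\equiv-\phi_*+O(|Z|),
\end{equation}
the congruences being modulo $1$. Here $Z=Z_{2n+1}$ is given by
\begin{equation}\label{eq:Recursion}
Z_0=0,\qquad Z_v=Z_{v-1}+\frac1n\,\xi_vG_v,\qquad \delta_v=\frac n{a_v}\det(Z_{v-1},\xi_v),
\end{equation}
where $G_v=O(1)$ is a function of $t_v+\delta_v$ modulo $1$. Whenever $|2\delta_v-d|+2/a_v\leqslant r$, we have
\begin{equation}\label{eq:Sandwich}
g(\phi_v+d-r)-2r\leqslant G_v\leqslant g(\phi_v+d+r)+2r .
\end{equation}
\end{proposition}

\begin{proof}
We discard the $O_e(1)$ points for which $\cH(\lambda x,\lambda y)$ is within $C_e\lambda$ of an end of $\cI^e$. The displacements computed below add up to $O_e(1)$. So, for large $C_e$, the remaining orbits stay many steps away from $L\Z^2$, and they cross the lines one at a time, in the same order as the flow.

Suppose that the incoming flow line of $\tilde z$ meets the line of $v$ at time $t$. After the crossing, $\tilde z$ follows a flow line which leaves at the same time $t$ from a displaced point of that line. We write the change in energy as $a_vG_v$. Step $i$ of $F^4$ begins at time $i$.

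At a vertical vertex in row $j$, the coordinate $x$ follows the flow exactly, and $x'$ is its value at time $i+\beta$, where $\beta=(j+1)/(2j+1)$. If $j\geqslant0$, then the terms $\fl{\lambda x}$ and $\ceil{\lambda x'}$ in \eqref{eq:Shears} take their new values from steps $\ceil t$ and $\fl{t-\beta}+1$, respectively. The vertical speed of the flow changes by $2$ at time $t$. Hence $y$ is displaced by $\ceil t+\fl{t-\beta}+1-2t$, and $\tilde y$ by $\frac12$ less. If $j<0$, then the two steps are $\fl t+1$ and $\ceil{t-\beta}$, and both the displacement and the factor $2j+1$ change sign.

At a horizontal vertex in column $k$, the coordinate $y$ follows the flow exactly, and it reaches the line at time $t+\gamma$, where $\gamma=k/(4k+2)$. The numbers $y'$ and $y''$ are its values at times $i+2\gamma$ and $i+1$. So $\ceil{\lambda y'}$ and $\fl{\lambda y''}$ change at steps $\ceil{t-\gamma}$ and $\fl{t+\gamma}$. Altogether,
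$$
G_v=\begin{cases}
\ceil t+\fl{t-\beta}+\frac12-2t&\text{vertical, }j\geqslant0,\\
\fl t+\ceil{t-\beta}+\frac12-2t&\text{vertical, }j<0,\\
\ceil{t-\gamma}+\fl{t+\gamma}-2t&\text{horizontal.}
\end{cases}
$$

A change in energy $a_uG_u$ at the vertex $u$ delays the arrival at a later vertex $v$ by $(s_v-s_u)a_uG_u$. Summing over $u<v$ gives $t=t_v+\delta_v$, with $\delta_v$ as in \eqref{eq:Recursion}. Now $|\beta-\frac12|=1/(2a_v)$, $|\gamma-\frac14|=1/(4a_v)$, and $\fl x+\fl{x+\frac12}=\fl{2x}$. With $\phi=\phi_v+2\delta_v$ we therefore have
$$
\fl{\phi-2/a_v}+\tfrac12\leqslant G_v+\phi\leqslant\fl{\phi+2/a_v}+\tfrac12 .
$$
Since the floor function is monotone, this implies \eqref{eq:Sandwich}.

The map $F$ is within $O_e(1)$ of an anticlockwise quarter-turn. So the first return is $F^{4l+1}(z)$, where $F^{4l}(z)$ is near the half-line $x=-y>0$. There $\fl{\lambda x}=m$, and $F$ acts on $\tilde z$ as a quarter-turn followed by the translation by $(m/2,-m/2)$, which is the flow for time $m/(2q)$. Consequently $2q^2\Delta_\rho=\sum_va_vG_v$ and
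$$
\theta'-\theta\equiv\frac m{2q}-\frac L4\cT(\tilde\alpha)-\sum_v(2\sigma_n-s_v)a_vG_v\pmod1 .
$$
By the choice of $x_0$, we have $\frac14-\frac L4\cT(\tilde\alpha)\equiv\kappa\bigl(\rho-\frac m{4q}\bigr)$. Using $\kappa=-4q^2\sigma_n$ and $m/q=\frac12-\frac1{2q}$, we obtain \eqref{eq:Return}.
\end{proof}

\subsection{The perturbed return map}

The times $t_v$ and the quantity $L\cT(\tilde\alpha)/4$ are affine in $(x,y,L)$, with rational coefficients. Let $Q$ be a common denominator. Modulo $1$, these quantities have period $Q$ in $L$, and they are defined on the finite group
$$
\cX=\Z^2\big/\bigl((q,-q)\Z+(Q,Q)\Z\bigr).
$$
The same is then true of $Z$ and of the expressions for $\Delta_\rho$, $\Delta_\theta$ and $\theta+\theta'$ found above. The set $X^e$ consists of $2q$ arithmetic progressions with difference $(1,1)$, whose lengths are $\asymp_eL$ and differ by $O(1)$. So the uniform measure on $X^e$ projects to the uniform measure on $\cX$, up to $O_e(\lambda)$ in total variation. We use the latter measure from now on, and we write $\E$ for the expectation.

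Translation by $(1,-1)$ subtracts $2/q$ from every $\phi_v$. Translation by $(1,1)$ adds $4qs_v$ to $\phi_v$ and $8q\sigma_n$ to $\phi_*$.

We call a vertex \defn{heavy} if $a_v\geqslant n^{0.7}$. By \eqref{eq:jk}, all but $O(n^{0.4})$ vertices are heavy. Let $H=n^{0.6}$. For heavy $u,v$ and $0<|h|,|h'|\leqslant H$ we have
\begin{equation}\label{eq:Orthogonality}
\E\,\chi(h\phi_u-h'\phi_v)=0\hskip 20pt\text{unless $h=h'$ and $s_u=s_v$}.
\end{equation}
Indeed, the first translation forces $h=h'$. The second forces $4qh(s_u-s_v)$ to be an integer, while this number is $O(n^{-0.1})$.

Let $g_H(x)=\sum_{0<|h|\leqslant H}\chi(hx)/(2\pi ih)$. We recall that $g(x)-g_H(x)\ll\min(1,1/(H\|x\|))$, where $\|x\|$ is the distance to the nearest integer. Averaging over the first translation, we obtain, for every constant $d$,
\begin{equation}\label{eq:Truncation}
\E\,|(g-g_H)(\phi_v+d)|\ll\frac{\log n}{H}.
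\end{equation}

\begin{lemma}\label{lem:Maximal}
Let $I$ be a set of heavy vertices, and let $\nu(I)$ be the number of pairs in $I^2$ with equal slopes. Let $c_v=O(1)$ and $|d_v|\leqslant\Delta\leqslant1$ be constants, and put $f_v=g(\phi_v+d_v)-g(\phi_v)$. Then
$$
\E\max_J\Bigl|\sum_{v\in J}c_vf_v\Bigr|\ll\Bigl(\sqrt{\Delta\,\nu(I)}+\frac{\#I}{H}\Bigr)\log n,
$$
where $J$ runs over the initial segments of $I$. The same bound holds for $f_v=g(\phi_v)$, with $\Delta=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Truncation} we may replace $g$ by $g_H$. By \eqref{eq:Orthogonality}, the sum over any fixed $J\subset I$ then has second moment
$$
\ll\nu(J)\sum_{h\geqslant1}\min(h^{-2},\Delta^2)\ll\Delta\,\nu(J).
$$
We conclude with the dyadic argument of Rademacher and Menshov. An initial segment is a union of dyadic segments, at most one for each of $O(\log n)$ lengths. For each length, the second moments add up to $O(\Delta\,\nu(I))$.
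\end{proof}

Next we show that the influence of one vertex on another is negligible. Let
$$
Y=\frac1n\sum_{v\text{ heavy}}\xi_v\,g_H(\phi_v).
$$

\begin{proposition}\label{prop:Feedback}
Uniformly in $L$, we have $Z-Y\ll n^{-0.505}$ outside a set of probability $O(n^{-1/250})$.
\end{proposition}

\begin{proof}
Put $\eta=n^{-0.495}$, $\varepsilon=n^{-0.505}$ and $K=\ceil{n^{0.03}}$. Let $Y_v$ be the sum of $\xi_ug(\phi_u)/n$ over the heavy $u\leqslant v$, and let $D_v=\max_{u\leqslant v}|Z_u-Y_u|$. By \eqref{eq:Truncation}, it suffices to bound $D_{2n+1}$.

Split the vertices into at most $K$ consecutive segments $I_i$, in each of which the heavy vertices satisfy $\sum1/a_v\ll1/K$. Let $o_i$ be the diameter of $\{Y_{v-1}:v\in I_i\}$. Consider the grid of points $(p,r)\in\varepsilon\Z^2\times\varepsilon\Z$ with $|p|,|r|\leqslant C_0\eta$, where $C_0$ is a large constant. It has $O(n^{0.03})$ points. For heavy $v$ put
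$$
d_v(p,r)=\frac n{a_v}\bigl(2\det(p,\xi_v)+r\bigr)\ll n^{-0.195}.
$$
Let $W_i$ be the largest value of
$$
\frac1n\Bigl|\sum_{v\in J\text{ heavy}}c_v\bigl[g(\phi_v+d_v(p,r))-g(\phi_v)\bigr]\Bigr|
$$
over the grid, over the initial segments $J$ of $I_i$, and over the four sequences $c_v$ given by the positive and negative parts of the components of $\xi_v$.

We apply lemma \ref{lem:Maximal}, summing over the grid. Since $\sum_i\sqrt{\nu(I_i)}\ll\sqrt{Kn\log n}$, we find
$$
\E\sum_iW_i\ll n^{-0.55},\qquad
\E\,\frac1K\sum_io_i\ll n^{-0.51},\qquad
\E\max_v|Y_v|\ll\frac{(\log n)^{3/2}}{\sqrt n}.
$$
So, outside a set of probability $O(n^{-1/250})$,
\begin{equation}\label{eq:GoodEvent}
\max_v|Y_v|\leqslant\eta\hskip 40pt\sum_iW_i+\frac1K\sum_io_i\leqslant\varepsilon .
\end{equation}

Assume \eqref{eq:GoodEvent}. We argue by induction on $v$, supposing that $D_{v-1}\leqslant\eta$. Let $v\in I_l$, let $v_i$ be the last vertex of $I_i$ for $i<l$, and let $v_l=v$. For $i\leqslant l$, choose $p_i\in\varepsilon\Z^2$ within $\varepsilon$ of one of the points $Y_{u-1}$, $u\in I_i$. Then
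$$
|Z_{u-1}-p_i|\leqslant D_{v_i-1}+o_i+\varepsilon\hskip 40pt u\in I_i,\quad u\leqslant v_i .
$$
Hence there is $r_i\in\varepsilon\Z$, with $0<r_i\ll D_{v_i-1}+o_i+\varepsilon\ll\eta$, such that for these $u$
$$
|2\delta_u-d_u(p_i,0)|+\frac2{a_u}\leqslant\frac{nr_i}{a_u}.
$$
For large $C_0$, the points $(p_i,\pm r_i)$ belong to the grid. By \eqref{eq:Sandwich},
$$
g(\phi_u+d_u(p_i,-r_i))-\frac{2nr_i}{a_u}\leqslant G_u\leqslant g(\phi_u+d_u(p_i,r_i))+\frac{2nr_i}{a_u}.
$$
We subtract $g(\phi_u)$, multiply by $c_u/n\geqslant0$, and sum. This shows that the heavy vertices of $I_i$, up to any point not beyond $v_i$, change $Z-Y$ by $O(W_i+r_i/K)$. The other vertices contribute $O(n^{-0.6})$ in total. Thus $D_v\ll\varepsilon+K^{-1}\sum_{i\leqslant l}D_{v_i}$. Absorbing the term $i=l$ on the left, we get
$$
D_v\leqslant C\varepsilon+\frac CK\sum_{i<l}D_{v_i}.
$$
The same inequality holds at the ends of the earlier segments. Therefore $D_v\leqslant C\varepsilon(1+C/K)^K\ll\varepsilon$, as in Gronwall's lemma. This is less than $\eta$ for large $n$, which completes the induction.
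\end{proof}

\begin{theorem}\label{thm:Averaging}
There are constants $C,c>0$ such that the following hold for all large $e\in\cE$ and all sufficiently small $\lambda>0$.
\begin{enumerate}
\item[(i)] For $t\geqslant1$, the fraction of $X^e$ on which $|\Delta_\theta|+|\Delta_\rho|>t\sqrt{\log n/n}$ is at most $C(t^{-2}+n^{-1/250})$.
\item[(ii)] If $1/\lambda$ is a multiple of $(2n+1)!$, then $|\Delta_\rho|>c\sqrt{\log n/n}$ on a fraction at least $c$ of $X^e$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:Orthogonality} and \eqref{eq:Bounds},
\begin{equation}\label{eq:SecondMoment}
\E\,|Y|^2\ll\frac{\log n}{n}.
\end{equation}
Part (i) follows from Chebyshev's inequality and propositions \ref{prop:Recursion} and \ref{prop:Feedback}.

We turn to (ii). Column $k$, with $m<k<n$, has $N_k=j_k-j_{k+1}$ upper horizontal vertices. Their times differ by multiples of $L/(2k+1)$, so they now have a common phase $\phi^{(k)}$ modulo $1$. Let $\cK$ be the set of $k\equiv1\pmod3$ such that $n^{0.9}\leqslant n-k\leqslant n^{0.95}$, and such that the composite number $2k+1$ lies between consecutive primes at distance at most $n^{0.4}$.

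The squares of the gaps between the primes up to $x$ add up to $O_\epsilon(x^{23/18+\epsilon})$ \cite{HB79}. So the last condition removes $O(n^{0.88})$ columns. By \eqref{eq:jk}, we have $N_k\ll n^{0.05}$ on $\cK$, and $\sum_{\cK}N_k^2\asymp n\log n$. Let
$$
U=\sum_{k\in\cK}N_k\,\chi(\phi^{(k)}).
$$
Apart from the $N_k$ vertices just mentioned, at most two vertices, both vertical, have slope $\sigma_k$. Hence \eqref{eq:Orthogonality} gives
\begin{equation}\label{eq:Correlation}
\bigl|\E\,Y^{(1)}\bar U\bigr|\gg\frac1n\sum_{k\in\cK}N_k^2-O(1)\gg\log n .
\end{equation}

Translation by $(1,1)$ shows that only the quadruples with $\sigma_{k_1}+\sigma_{k_2}=\sigma_{k_3}+\sigma_{k_4}$ contribute to $\E|U|^4$. Order them so that $k_1\leqslant k_2$ and $k_3\leqslant k_4$. By proposition \ref{prop:Primes}, each prime column is exceeded by equally many members of the two pairs. So $k_1-k_3$ and $k_2-k_4$ are $O(n^{0.4})$. The quadruples with $k_1=k_3$ have $k_2=k_4$, and they contribute $O((n\log n)^2)$.

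For the others, note that $(4i^2-1)(2j_i+1)$ is strictly decreasing in our range. Indeed, when $i$ increases by one, the first factor is multiplied by $1+4/(2i-1)$, and the second by at most $1-2/(2j_i+1)$, where $j_i=o(n)$. By \eqref{eq:sigma}, the difference $\sigma_{k}-\sigma_{k+d}$ is then strictly monotone in $k$ for each $d\neq0$. So $k_1$, $k_3$ and $k_2-k_4$ determine the quadruple, and these terms contribute $O(n^{0.95+0.8+0.2})=o(n^2)$.

Thus $\|U\|_4\ll\sqrt{n\log n}$. By \eqref{eq:Correlation} and H\"older's inequality, $\|Y^{(1)}\|_{4/3}\gg\sqrt{\log n/n}$. Together with \eqref{eq:SecondMoment}, this implies that $|Y^{(1)}|\gg\sqrt{\log n/n}$ with probability bounded away from zero. Propositions \ref{prop:Recursion} and \ref{prop:Feedback} complete the proof.
\end{proof}

\subsection{The distribution of the fluctuations}

The logarithm in theorem \ref{thm:Averaging} comes from resonances between $1/\lambda$ and the weights. For most parameter values these are absent. We put
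$$
\Gamma(\kappa)=\frac{2+(2-\sqrt2)\kappa+\kappa^2}{24}>0 .
$$

\begin{theorem}\label{thm:LimitLaw}
There are sets $\cL_e\subset\R_{>0}$, whose natural density tends to $1$ as $e\to\infty$, with the following property. Let $e\to\infty$ with $1/\lambda\in\cL_e$, and choose a point of $X^e$ uniformly at random. Then
$$
\Bigl(\{2(\theta+\theta')\},\;\sqrt{6n}\,\Delta_\rho,\;\sqrt{n/\Gamma(\kappa)}\,\Delta_\theta\Bigr)
\;\longrightarrow\;
\Bigl(w,\;\sqrt{w(1-w)}\,\mathcal N_1,\;\sqrt{\tfrac13-w(1-w)}\,\mathcal N_2\Bigr)
$$
in distribution. Here $w$ is uniform on $[0,1]$, the variables $\mathcal N_1,\mathcal N_2$ are standard Gaussians, and the three are independent.
\end{theorem}

We shall use a consequence of Huxley's zero-density estimate \cite{Hux72}: for fixed $\vartheta>1/6$, the interval $(x,x+X^\vartheta]$ contains a prime for all but $o(X)$ integers $x\leqslant X$.

\begin{proof}
Let $L$ be uniform modulo $Q$, and independent of the point of $\cX$. For $\mu\in\R^2$ put
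$$
V(w)=\tfrac83\,w(1-w)\,\mu_1^2+\Gamma(\kappa)\bigl(\tfrac13-w(1-w)\bigr)\mu_2^2 .
$$
We shall prove that, for each $h_0\in\Z$ and for bounded $\mu$,
\begin{equation}\label{eq:Target}
\E\bigl[\chi(h_0\phi_*)\exp(i\sqrt n\,\mu\cdot Y)\bigm|L\bigr]-\int_0^1\chi(h_0w)\exp(-V(w)/2)\,dw\longrightarrow0
\end{equation}
in probability.

This suffices. We have $n^2/(2q^2)\to\frac14$ and $V(w)=V(1-w)$. So propositions \ref{prop:Recursion} and \ref{prop:Feedback} and L\'evy's continuity theorem show that the law of our triple on $\cX$, given $L$, converges weakly in probability. We take for $\cL_e$ the set of $L$ for which this law is within a slowly decreasing distance of the limit. This set is periodic, and we remove from it an initial interval so that the error $O_e(\lambda)$ is negligible.

\medskip\noindent\textit{Step 1: blocks.}
If $u\neq v$ and $s_u=s_v$, then $\tau_u-\tau_v$ is a non-zero constant. Averaging over $L$ therefore removes the exceptions in \eqref{eq:Orthogonality}: the variables $\chi(h\phi_v)$, for heavy $v$ and $0<|h|\leqslant H$, are now orthonormal.

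Fix a small $\delta>0$ and a large integer $H_0$, and let $\ell=n^{1/5}$. A \defn{block} is the set of upper vertices in a maximal run of consecutive non-prime columns. We retain the blocks which have at most $\ell$ columns, all in the range
\begin{equation}\label{eq:Bulk}
(2^{-1/2}+\delta)n\leqslant k\leqslant(1-\delta)n .
\end{equation}
Each such column has $O_\delta(1)$ vertices, all heavy. By \eqref{eq:jk} and Huxley's result, the retained blocks contain all but $O(\sqrt\delta\,n)$ upper vertices for large $n$.

In $Y$ we keep only the retained vertices, their reflections, and the frequencies $|h|\leqslant H_0$. By orthonormality, this changes $\sqrt n\,Y$ by $O(\delta^{1/4}+H_0^{-1/2})$ in $L^2$. In steps 2--4, constants may depend on $\delta$, $H_0$, $h_0$ and the bound for $\mu$.

\medskip\noindent\textit{Step 2: the reflected vertices.}
Let $k<n$ be a prime column and $p=2k+1$. By proposition \ref{prop:Primes}, translation by a suitable multiple of $(1,1)$ has the following effect modulo $1$. It fixes the phases of the upper vertices before column $k$, adds $1/p$ to those after column $k$, and adds $2/p$ to $\phi_*$.

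By the prime number theorem, there is such a column beyond the range \eqref{eq:Bulk}. Hence, given $L$ and the retained phases, the law of $\phi_*$ is invariant under addition of $1/p$. Add to $\phi_*$ an independent variable, uniform on $[0,1/p]$. The result $w$ is uniform modulo $1$, and independent of $L$ and the retained phases.

We eliminate the reflected phases using \eqref{eq:Mirror}, and we replace $\phi_*$ by $w$, at a cost of $O(\sqrt n/p)=o(1)$. From now on $w$ is fixed. The function $g_{H_0}$ is odd, and $\xi_{\bar v}=(\xi_v^{(1)},-\xi_v^{(2)})$. So $\sqrt n\,\mu\cdot Y$ has been replaced by
$$
S=\sum_BS_B\hskip 40pt
S_B=\frac1{\sqrt n}\sum_{0<|h|\leqslant H_0}\sum_{v\in B}c_{v,h}\,\chi(h\phi_v),
$$
where $B$ runs over the retained blocks, and the $c_{v,h}$ are the Fourier coefficients of
$$
f_v(x)=\mu_1\xi_v^{(1)}\bigl[g(x)-g(x-w)\bigr]+\mu_2\xi_v^{(2)}\bigl[g(x)+g(x-w)\bigr].
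$$

\medskip\noindent\textit{Step 3: the Gaussian approximation.}
We use the telescoping argument familiar from the martingale central limit theorem. Let
$$
V_B=\frac1n\sum_{0<|h|\leqslant H_0}\Bigl|\sum_{v\in B}c_{v,h}\,\chi(h\phi_v)\Bigr|^2 .
$$
Consider the translation of step 2 for the prime column immediately before $B$. It fixes $S_{B'}$ for all earlier blocks $B'$, and it fixes $V_{B'}$ for all blocks. Since $p>2H_0$, the averages of $S_B$ and $S_B^2$ over its first $p$ iterates are $0$ and $V_B$. As $S_B\ll\#B/\sqrt n$, the corresponding average of $\exp(iS_B)-\exp(-V_B/2)$ is $O((\#B)^3n^{-3/2})$. Now
$$
\exp(iS)-\exp\Bigl(-\sum_B\frac{V_B}2\Bigr)
=\sum_B\exp\Bigl(i\sum_{B'<B}S_{B'}-\sum_{B'>B}\frac{V_{B'}}2\Bigr)\bigl[\exp(iS_B)-\exp(-V_B/2)\bigr].
$$
In each term, the first factor is invariant under the translation attached to $B$, and has modulus at most $1$. So, for every $L$, the expectation of the left-hand side is
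$$
\ll n^{-3/2}\sum_B(\#B)^3\ll\ell^2n^{-1/2}=o(1).
$$

\medskip\noindent\textit{Step 4: the off-diagonal terms of $\sum V_B$.}
Fix $h$, and fix the types of $u$ and $v$. We show that
$$
\frac1n\sum_B\sum_{u\neq v\in B}c_{u,h}\bar c_{v,h}\,\chi(h(\phi_u-\phi_v))
$$
tends to zero in $L^2$. Two pairs $(u,v)$ and $(u',v')$ contribute to the second moment only if
\begin{equation}\label{eq:Relation}
\tau_u-\tau_v=\tau_{u'}-\tau_{v'}\quad\text{identically on }\cI^e .
\end{equation}
Indeed, translation by $(1,1)$ forces the slopes to agree, and averaging over $L$ then forces the constant terms to agree. There are $O(n\ell)$ pairs $(u,v)$. We claim that each admits $O(\ell^2)$ solutions $(u',v')$ of the same types.

Suppose that $u'$ and $v'$ are horizontal, on the lines $y=j$ and $y=j+d$, where $0<|d|\ll\ell$. Then
$$
\tau_{u'}-\tau_{v'}=\int_j^{j+d}\frac{dy}{2\fl x+1},
$$
the integral being taken along a fixed polygon of the class. The integrand is monotone, and in the range \eqref{eq:Bulk} its intervals of constancy have bounded length. So for each $d$ there are $O(1)$ possible values of $j$. The case of two vertical vertices is the same, with $x$ and $y$ interchanged.

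Suppose now that one vertex is horizontal, and the other is vertical and in column $k$. By proposition \ref{prop:Slopes},
$$
|s_{u'}-s_{v'}|=\frac1{4k\sqrt{e-k^2}}+O(\ell n^{-3}).
$$
In the range \eqref{eq:Bulk}, the derivative of the main term with respect to $k$ is $\gg n^{-3}$. So there are $O(\ell)$ possible values of $k$, and $O(\ell^2)$ pairs. This proves the claim, and the second moment is $O(\ell^3/n)=o(1)$.

\medskip\noindent\textit{Step 5: the diagonal terms.}
For $0\leqslant w\leqslant1$ we have $\int_0^1g(x)g(x-w)\,dx=\frac1{12}-\frac12w(1-w)$. By Parseval's identity,
$$
\sum_{0<|h|\leqslant H_0}|c_{v,h}|^2
=(\mu_1\xi_v^{(1)})^2\,w(1-w)+(\mu_2\xi_v^{(2)})^2\bigl(\tfrac13-w(1-w)\bigr)+O(1/H_0).
$$
Let $\omega\in(0,\pi/4)$ be the polar angle of a vertex in the range \eqref{eq:Bulk}. Comparing \eqref{eq:sigma} with an integral gives $4n^2\sigma_k=\tan\omega+o(1)$, while $8n^2\sigma_n=-\kappa+o(1)$. Hence
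$$
\xi_v=o(1)+\begin{cases}
\bigl(2\cos\omega,\;\frac12\sin\omega+\frac\kappa4\cos\omega\bigr)&\text{horizontal,}\\[2pt]
\bigl(2\sin\omega,\;-\frac12\cos\omega+\frac\kappa4\sin\omega\bigr)&\text{vertical.}
\end{cases}
$$
The two types have asymptotic densities $n\cos\omega\,d\omega$ and $n\sin\omega\,d\omega$. Integrating over $(0,\pi/4)$, we obtain for the retained vertices
$$
\frac1n\sum_v(\xi_v^{(1)})^2=\frac83+O(\sqrt\delta)+o(1)\hskip 30pt
\frac1n\sum_v(\xi_v^{(2)})^2=\Gamma(\kappa)+O(\sqrt\delta)+o(1).
$$
Together with step 4, this shows that $\sum_BV_B=V(w)+O(\sqrt\delta+1/H_0)+o(1)$ in probability, uniformly in $w$. We now apply step 3, multiply by $\chi(h_0w)$, and integrate over $w$. Letting $e\to\infty$, and then $\delta\to0$ and $H_0\to\infty$, we obtain \eqref{eq:Target}.
\end{proof}

\begin{thebibliography}{RBV15}

\bibitem[AP13]{AP13}
S.~Akiyama and A.~Peth\H{o}, \emph{Discretized rotation has infinitely many periodic orbits}, Nonlinearity \textbf{26} (2013), 871--880.

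\bibitem[HB79]{HB79}
D.~R.~Heath-Brown, \emph{The differences between consecutive primes, III}, J. London Math. Soc. (2) \textbf{20} (1979), 177--178.

\bibitem[Hux72]{Hux72}
M.~N.~Huxley, \emph{On the difference between consecutive primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem[IK04]{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[Nag52]{Nag52}
J.~Nagura, \emph{On the interval containing at least one prime number}, Proc. Japan Acad. \textbf{28} (1952), 177--181.

\bibitem[RB14]{RB14}
H.~Reeve-Black, \emph{Near-integrable behaviour in a family of discretised rotations}, Ph.D. thesis, Queen Mary University of London, 2014; arXiv:1405.7913.

\bibitem[RBV13]{RBV13}
H.~Reeve-Black and F.~Vivaldi, \emph{Near-integrable behaviour in a family of discretized rotations}, Nonlinearity \textbf{26} (2013), 1227--1270; arXiv:1208.1132.

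\bibitem[RBV15]{RBV15}
H.~Reeve-Black and F.~Vivaldi, \emph{Asymptotics in a family of linked strip maps}, Physica D \textbf{290} (2015), 57--71; arXiv:1405.7918.

\bibitem[VV03]{VV03}
F.~Vivaldi and I.~Vladimirov, \emph{Pseudo-randomness of round-off errors in discretized linear maps on the plane}, Internat. J. Bifur. Chaos \textbf{13} (2003), 3373--3393.

\bibitem[Wal63]{Wal63}
A.~Walfisz, \emph{Weylsche Exponentialsummen in der neueren Zahlentheorie}, Deutscher Verlag der Wissenschaften, 1963.

\end{thebibliography}

\end{document}
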